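\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\supp}{supp}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal G}

\title{The Continuity Postulate in Nash's Theorem:\\ A Converse and a Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} This paper asks how much continuity the existence of mixed equilibria requires. It first proves a converse to Glicksberg's theorem: every bounded Borel discontinuous function is, up to sign and a continuous term, the only discontinuous payoff of a game without equilibrium. Hence no form of restricted continuity guarantees equilibrium unless it is equivalent to joint continuity. It then characterizes the harmless discontinuities for approximate equilibrium. All bounded separately continuous games on the square with discontinuities in a given set have $\eps$-equilibria for every $\eps>0$ if and only if no two points of the set lie on a horizontal or vertical line. The existence half holds for $n$ players. The other half holds even for rational, linearly continuous payoffs with two points of discontinuity.

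\medskip
\noindent{\it JEL} Classification: C62, C72, D01. \quad {\it 2020 MSC}: 91A10, 26B05.

\tableofcontents

\bigskip
\begin{quote}\small
{\it If a deer was to be taken, every one saw that, in order to succeed, he must abide faithfully by his post.}\hfill Jean-Jacques Rousseau (1755)\footnote{{\it Discourse on the Origin of Inequality}, Part II, in G.~D.~H. Cole's translation.}
\end{quote}

\section{Introduction}

Nash (1951) had no need of a continuity postulate, since his players have finitely many actions. The postulate enters with Glicksberg (1952), who allows compact action sets and asks in return that payoffs be jointly continuous. The word ``jointly'' deserves a second look. Equilibrium is defined by unilateral deviations, and in two-person zero-sum games continuity in each action separately is all that is needed (Sion, 1958). Between separate and joint continuity lie many other postulates: continuity on lines, on classes of curves, and the scalar postulates of decision theory.

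Uyanik--Khan (2022) map these postulates and show that they coincide for convex or monotone preferences on suitable Euclidean domains. Their question is when a weakening of continuity is a real one. In their Section 4.4 they suggest that it may be inessential when the set of discontinuities is small. Payoffs in a game are usually neither quasi-concave nor monotone in the whole action profile, so that the postulates do differ there. This paper determines what the difference means for the existence of equilibrium.

For exact equilibrium, nothing can be given up. Theorem 1 shows that every discontinuity, of whatever kind, destroys equilibrium in some otherwise continuous game. For approximate equilibrium a great deal can be given up, and Theorem 2 says exactly what. The size of the discontinuity set turns out to be irrelevant, and its position is decisive. A dense or uncountable set is harmless if no two of its points share an action of either player. Two points that do share an action can rule out even approximate equilibrium.

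Section 2 recalls earlier work, Section 3 states the results, and Section 4 applies them to the continuity postulates. Section 5 lists what remains open. The Appendix contains the proofs and the example on which the negative part of Theorem 2 rests.\footnote{As in Uyanik--Khan (2022), equivalences are called theorems and one-sided results propositions. The longest argument is the proof of Proposition 1.}

\section{Mathematical Antecedents}

\subsection{Rosenthal's and Kershner's Theorems: Restricted Continuity}

A function is {\it linearly continuous} if its restriction to every line is continuous. The Genocchi--Peano function
\[
\gamma(x_1,x_2)=\frac{2x_1x_2^2}{x_1^2+x_2^4},\qquad \gamma(0,0)=0,
\]
is linearly continuous but discontinuous at the origin. A {\it smooth arc} is an injective $C^1$ map on $[0,1]$ with nowhere vanishing derivative. Rosenthal (1955) proved that continuity along all smooth arcs implies joint continuity. Kershner (1943) proved that the discontinuity sets of separately continuous functions on the square are exactly the $F_\sigma$ sets with meager projections. Ghosh--Khan--Uyanik (2023) extend the equivalences of Uyanik--Khan to separately convex preferences, and apply them to the representation of payoffs in games.

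\subsection{Glicksberg's Theorem: Extensions and Counterexamples}

Sion--Wolfe (1957) gave a game on the square without approximate equilibria; its payoff is not separately continuous. The closest antecedent of this paper is Vieille (1996). Answering a question of Nowak, he constructed a separately continuous game on the square with no correlated equilibrium, and so with no Nash equilibrium.\footnote{This description follows the abstract of his paper. I claim nothing about the approximate equilibria of his game.} That separate continuity does not suffice is therefore known. The questions here are whether {\it any} postulate short of joint continuity suffices, and which discontinuities leave approximate existence intact.

On the positive side, Dasgupta--Maskin (1986) confine discontinuities to graphs of one-to-one functions and add semicontinuity conditions, and Reny (1999) assumes better-reply security. Both obtain exact equilibria, so neither can cover the class of games in Proposition 1 below. Approximate equilibria exist when the sections of the payoffs are totally bounded in the uniform norm (Tijs, 1981; Harris--Stinchcombe--Zame, 2005). They also exist in the two-player diagonal games of Bich--Laraki (2017), whose payoffs extend continuously to the diagonal from either side. A separately continuous payoff with either property is already jointly continuous. Khan--Pedersen--Stinchcombe (2026) survey this literature and obtain general existence with finitely additive strategies. Strategies here are countably additive.

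\section{The Theory}

There are $n\ge2$ players. Player $i$ has a non-empty compact metric action set $S_i$ and a bounded Borel payoff $u_i$ on $S=\prod_iS_i$. Mixed strategies are Borel probability measures, and payoffs are extended by integration. A profile of mixed strategies is an {\it $\eps$-equilibrium} if no player can gain more than $\eps$ by deviating, and an {\it equilibrium} if this holds with $\eps=0$. It is a {\it well-supported} $\eps$-equilibrium if every action in each player's support is within $\eps$ of optimal.

\subsection{On Exact Equilibria}

\begin{theorem}
A bounded Borel function $v:S\to\mathbb R$ is continuous if and only if every game of the following form has an equilibrium: one player $i$ has payoff $v(s)+c(s_i)$ or $-v(s)+c(s_i)$, with $c$ continuous, and all other players have continuous payoffs.
\end{theorem}

Thus the continuous functions are maximal among the linear spaces of bounded Borel payoffs in which equilibria always exist.

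\subsection{On Approximate Equilibria}

A set $D\subseteq S$ is {\it one-to-one} if distinct points of $D$ differ in every coordinate. A function on $S$ is {\it slice continuous} if it is continuous whenever the action of any one player is held fixed. For two players this is separate continuity. Let $\G(D)$ be the class of games whose payoffs are bounded, slice continuous, and jointly continuous at every point outside $D$. Such payoffs are Borel. A {\it continuum} is a compact connected metric space with more than one point. I use the following property.

\medskip
\noindent{\bf (T)} {\it Some action set is an interval, or $D$ is totally disconnected.}
\medskip

\noindent It holds for every subset of the square or of the cube $[0,1]^n$, and for every countable $D$.

\begin{theorem}
Let $n=2$, let the action sets be continua, and let $D\subseteq S$ satisfy {\bf (T)}.
\begin{enumerate}
\item[(a)] Every game in $\G(D)$ has an equilibrium if and only if $D$ is empty.
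\item[(b)] The following are equivalent:
\begin{enumerate}
\item[(i)] every game in $\G(D)$ has an $\eps$-equilibrium for every $\eps>0$;
\item[(ii)] the games that have an equilibrium are uniformly dense in $\G(D)$;
\item[(iii)] $D$ is one-to-one.
\end{enumerate}
\end{enumerate}
\end{theorem}

Each direction of (b) holds in a stronger form. Existence does not depend on the number of players or on connectedness.

\begin{proposition}
Let $n\ge2$, and let $D\subseteq S$ be one-to-one and satisfy {\bf (T)}. Then for every $\eps>0$, every game in $\G(D)$ has a well-supported $\eps$-equilibrium with finite supports.
\end{proposition}

The difficulty is that equilibria of finite approximations may crowd against a discontinuity, where omitted actions are profitable. The proof shows that this can be avoided. Near a point of a one-to-one set, the players interact only when they are all at comparable distances from it. Their probabilities there solve a local system of equations, on which the rest of the game acts only by rescaling. Generically this system has isolated solutions. Hence such local clusters of probability cannot appear along a connected family of equilibria that starts without them.

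For the converse, let a {\it modulus} be a concave increasing homeomorphism $\omega$ of $[0,1]$. A smooth arc $m$ is {\it $\omega$-smooth} if $|m'(t)-m'(t')|\le C\omega(|t-t'|)$ for some $C$ and all $t,t'$. Segments and smooth arcs of class $C^2$ are $\omega$-smooth for every $\omega$.

\begin{proposition}
There is $\eps_0>0$ with the following properties.
\begin{enumerate}
\item[(a)] If $S_1,S_2$ are continua, $a\ne a'$ are in $S_1$ and $b\in S_2$, then some game in $\G(\{(a,b),(a',b)\})$ has no $\eps_0$-equilibrium.
\item[(b)] If $S_1=S_2=[0,1]$ and $\omega$ is any modulus, its payoffs can be taken continuous along every $\omega$-smooth arc.
\item[(c)] There are polynomials $P_i$ and $Q_i$ such that the game on the square with
\[
u_i(x,y)=P_i(x,y)+\gamma(y,Q_i(x)),\qquad i=1,2,
\]
is linearly continuous, is discontinuous only at $(0,0)$ and $(1,0)$, and has no $\eps_0$-equilibrium.
\end{enumerate}
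\end{proposition}

When two discontinuities share an action of player 2, the rest of the game can change player 1's choice between them. It can thereby steer a local cluster, and the isolation just described is lost.

\section{The Theory Applied}

\subsection{Restricted and Scalar Continuity: Uyanik--Khan (2022)}

Given any family $\mathcal F$ of subsets of $S$, call a function {\it $\mathcal F$-continuous} if its restriction to each member of $\mathcal F$ is continuous. These functions form a linear space containing the continuous ones, so Theorem 1 settles all such postulates at once.

\begin{corollary}
Every game with bounded Borel $\mathcal F$-continuous payoffs has an equilibrium if and only if every bounded Borel $\mathcal F$-continuous function is continuous.
\end{corollary}

Rosenthal's family of all smooth arcs passes this test. Every smooth arc is $\omega$-smooth for some $\omega$, yet by Proposition 2(b) no single $\omega$ secures even approximate equilibria.

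A linearly continuous payoff represents a linearly continuous preference over action profiles. Theorem 2 and Proposition 2 of Uyanik--Khan show that such a preference satisfies their scalar postulates. Proposition 2(c) above therefore gives the following.

\begin{corollary}
There is a game on the square that has no $\eps$-equilibrium for some $\eps>0$, although both players' preferences over action profiles are linearly continuous, mixture-continuous, Archimedean and weakly Wold-continuous.
\end{corollary}

\subsection{Essential and Inessential Discontinuities}

Theorem 2 tests the suggestion that a small discontinuity set makes a weakening of continuity inessential. For exact equilibrium, one point is already essential. For approximate equilibrium, two points may be essential while very large sets are not. By Kershner's theorem, the games covered by Proposition 1 include some that are discontinuous on a dense subset of the square, and some that are discontinuous at almost every point of the diagonal. The diagonal itself is one-to-one, which gives the following.

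\begin{corollary}
Every bounded separately continuous game on the square that is jointly continuous off the diagonal has an $\eps$-equilibrium for every $\eps>0$.
\end{corollary}

\section{Concluding Remarks}

Theorem 1 concerns postulates imposed on each payoff and preserved by changing signs and adding continuous functions. It does not conflict with results, such as Reny's, that use the direction of a jump or link the jumps of different players.

Two questions are left open. I do not know whether {\bf (T)} can be dropped from Proposition 1. Nor have I proved its converse for three or more players. Finally, the proof of Proposition 2 gives $\eps_0=10^{-26}$ for payoffs bounded by 3, and I have not tried to optimize this constant.

\appendix
\section{Appendix}

\subsection{Proofs of the Results}

All metrics are denoted by $d$, and products carry the maximum metric.

\begin{proof}[Proof of Theorem 1]
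One direction is Glicksberg's theorem. Suppose that $v$ is discontinuous. Choose a set $J$ of players of least cardinality such that, for some $p\in S$, the function $v(\cdot,p_{-J})$ is discontinuous at $p_J$. Give each $i\notin J$ the payoff $-d(s_i,p_i)$, which forces him to play $p_i$, and drop these players from the notation. Write $J=\{1,\dots,m\}$. By minimality, $v$ is continuous in every proper subset of the remaining variables.

Suppose $m=1$. Choose $\phi=\pm v$ so that $\alpha=\limsup_{s\to p}\phi(s)>\phi(p)$. For $t>0$ put $\theta(t)=\sup\{\phi(s):d(s,p)\le t\}-\alpha$ and $\bar\theta(t)=t^{-1}\int_t^{2t}\theta$, and let $\bar\theta(0)=0$. Then $\bar\theta$ is continuous and $\bar\theta\ge\theta$ on $(0,\infty)$. The payoff $\phi(s)-\bar\theta(d(s,p))-d(s,p)$ has supremum $\alpha$ and is everywhere less than $\alpha$. So player 1 has no best reply.

Now suppose $m\ge2$. Put $\phi(s)=\pm(v(s)-v(s_1,p_{-1}))$; the subtracted term is a continuous function of $s_1$. Choose the sign so that $\phi(s^k)\ge\alpha>0$ along some sequence $s^k\to p$. Let $\beta=2^{-m-1}\alpha$. Passing to a subsequence, we can arrange three things.
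\begin{enumerate}
\item For each $i$, $d(s_i^k,p_i)$ is strictly decreasing in $k$. Indeed $s_i^k=p_i$ for only finitely many $k$, by continuity in the other variables. Put $Z_i=\{p_i,s_i^1,s_i^2,\dots\}$.
\item $|\phi|\le\beta$ on $\prod_i\{s_i^k,s_i^{k+1}\}$, except at $s^k$ and $s^{k+1}$. This is possible because $\lim_k\lim_l\phi(s_A^k,s_{-A}^l)=0$ for each non-empty proper subset $A$ of $J$.
\item $\phi\le\beta$ on $W\times\prod_{i\ge2}Z_i$ for some non-empty open $W\subseteq S_1$. Indeed the closed sets $\{x:\phi(x,y)\le\beta\text{ whenever }d(y,p_{-1})\le1/l\}$, $l\ge1$, cover $S_1$, and one has an interior point by Baire's theorem.
\end{enumerate}

Choose continuous functions $\tau_i:S_i\to[0,1]$ as follows. The function $\tau_1$ vanishes outside $W$ but not identically. For $i\ge2$, $\tau_i(s_i^k)=1/k$ and $\tau_i(p_i)=0$. Call $0,1,\frac12,\frac13,\dots$ {\it nodes}, and let $\psi(t)$ equal $t^2$ at the nodes and be affine between consecutive nodes. Define
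\[
u_1=\phi+\beta\tau_1(s_1),\qquad
u_i=2\tau_{i-1}(s_{i-1})\tau_i(s_i)-\psi(\tau_i(s_i))-d(s_i,Z_i)\quad(i\ge2).
\]
Suppose $\mu$ is an equilibrium, and put $t_i=\int\tau_i\,d\mu_i$. The best replies of player $i\ge2$ are the points of $Z_i$ at which $\tau_i$ is a node nearest to $t_{i-1}$.

If $t_1=0$, then each $i\ge2$ plays $p_i$. Player 1 then maximizes $\beta\tau_1$, so $t_1>0$, a contradiction.

Otherwise $t_1\in[1/(k+1),1/k]$ for some $k$. By induction, each $i\ge2$ uses only $s_i^k$ and $s_i^{k+1}$. Choose $j\in\{k,k+1\}$ with $\mu_m(s_m^j)\ge1/2$. For $i\ge3$, the action $s_i^j$ is a best reply only if $\mu_{i-1}(s_{i-1}^j)\ge1/2$. Hence $s_{-1}^j$ has probability at least $2^{1-m}$, and $s_1^j$ gives player 1 at least $2^{1-m}\alpha-\beta=3\beta$. Actions in $W$ give at most $2\beta$. Thus $\mu_1(W)=0$ and $t_1=0$, again a contradiction.
\end{proof}

I turn to Proposition 1. It uses two standard results.

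\medskip
\noindent{\bf Browder's theorem} (1960). {\it If $\Sigma$ is a non-empty compact convex subset of a Euclidean space and $\Phi:[0,1]\times\Sigma\to\Sigma$ is continuous, then $\{(\lambda,\mu):\Phi(\lambda,\mu)=\mu\}$ has a connected subset that meets both $\lambda=0$ and $\lambda=1$.}

\medskip
\noindent{\bf Transversality theorem} (Guillemin--Pollack, 1974, Ch.~2). {\it If $\Psi(z,t)$ is a smooth submersion from a product of open Euclidean sets into a Euclidean space, then a given point is a regular value of $\Psi(\cdot,t)$ for almost every $t$.}
\medskip

\noindent Following equilibria along a deformation goes back to Lemke--Howson (1964), and the generic isolation of equilibria to Harsanyi (1973). Lemma 1 is a standard category argument; compare Namioka (1974).

Normalize $u=(u_1,\dots,u_n)$ to take values in $[0,1]^n$, with the maximum norm, and fix $\eps\in(0,1/3]$. Let $K$ be the set of points at which the oscillation of $u$ is at least $\eps$. It is a compact subset of $D$, so each projection $\pi_i$ is injective on $K$. By compactness:

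\medskip
\noindent{\bf (U)} {\it If $C\subseteq S$ is compact and disjoint from $K$, there is $\delta>0$ such that $|u(s)-u(s')|<\eps$ whenever $s\in C$ and $d(s,s')<\delta$.}
\medskip

Call $O\subseteq S$ {\it tame} if $|u(p_i,y)-u(p_i',y)|\le\eps$ for all $p,p'\in O$, all $i$ and all $y\in S_{-i}$.

\begin{lemma}
Every non-empty closed $F\subseteq S$ has a non-empty relatively open tame subset. Moreover, $K$ is totally disconnected.
\end{lemma}

\begin{proof}
The map $p\mapsto(u(p_i,\cdot))_i$ takes values in the separable Banach space $\prod_iC(S_{-i},\mathbb R^n)$. Preimages of closed balls are closed, since each $u(\cdot,y)$ is continuous. Cover the space by countably many closed balls of radius $\eps/2$ and apply Baire's theorem in $F$.

The second claim is clear if $D$ is totally disconnected. Otherwise, say, $S_1$ is an interval. Apply the first claim with $\eps/3$ in place of $\eps$. Every subinterval of $S_1$ contains an open interval $I$ on which all the functions $u(x,\cdot)$ are within $\eps/3$ of one continuous function. The oscillation on $I\times S_{-1}$ is then at most $2\eps/3$. Thus $\pi_1K$ contains no interval, and $K$ is homeomorphic to $\pi_1K$.
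\end{proof}

A {\it box} is a product $U=\prod_iU_i$ of open sets, its {\it sides}. It is {\it adapted} if each $p\in K$ either lies in $U$ or satisfies $p_i\notin\overline{U_i}$ for all $i$. If a closed set $F\subseteq K$ lies in a box $W$, then $F\subseteq U\subseteq W$ for some adapted $U$. To see this, take $K'$ open and closed in $K$ with $F\subseteq K'\subseteq W$. Then choose $U_i\supseteq\pi_iK'$ with $\overline{U_i}\subseteq W_i\setminus\pi_i(K\setminus K')$.

A {\it funnel} of length $L$ consists of adapted boxes $U^0\supseteq\dots\supseteq U^L$ and a {\it center} $c\in K\cap U^L$. The {\it level} $\ell(x)$ of $x\in S_i$ is the largest $k$ with $x\in U_i^k$, or $-1$ if there is none. As an exception, we set $\ell(c_i)=L+2$. The actions of level $0,\dots,L-1$ form the {\it wall}, those of level $L-1$ the {\it edge}, and those of level at least $L$ the {\it core}. Actions of different players are regarded as distinct objects.

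\begin{lemma}
Let $L_1,L_2,\dots$ be positive integers. There are finitely many funnels $f=1,\dots,r$, with lengths $L_f$, centers $c^f$ and levels $\ell_f$, such that:
\begin{enumerate}
\item[(a)] their innermost boxes cover $K$;
\item[(b)] if $f<g$, then $\ell_f$ takes a single value, less than $L_f$, on all the sides of the outermost box of $g$;
\item[(c)] if $x\in S_i$, $y\in S_{-i}$, $\ell_f(x)\ge0$, and $|\ell_f(y_j)-\ell_f(x)|\ge2$ for some $j\ne i$, then $|u(x,y)-u(c_i^f,y)|\le8\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $K^0=K$. Obtain $K^{\alpha+1}$ by deleting from $K^\alpha$ all its relatively open tame subsets, and take intersections at limit ordinals. These compact sets are eventually empty, by Lemma 1. So each non-empty compact $R\subseteq K$ has a {\it rank}, the largest $\alpha$ with $R\cap K^\alpha\neq\emptyset$.

Suppose that some funnels satisfying (b) and (c) have been built. Let $R$ be the part of $K$ outside their innermost boxes, and suppose it is non-empty and of rank $\alpha$. We add finitely many funnels whose innermost boxes cover $R\cap K^\alpha$. This lowers the rank, so the process ends after finitely many steps.

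Each $p\in R\cap K^\alpha$ lies in a box $W$ with three properties:
\begin{itemize}
\item $W\cap K^\alpha$ is tame. This is possible because $p\notin K^{\alpha+1}$.
\item For $i\ne j$, if $s_i=p_i$, then changing $s_j$ within $W_j$ changes $u(s)$ by at most $\eps$. This uses uniform continuity on slices.
\item The level function of each earlier funnel takes a single value, less than its length, on the sides of $W$. This uses adaptedness.
\end{itemize}
Since $K$ is totally disconnected, $R\cap K^\alpha$ splits into finitely many disjoint non-empty compact sets $F$, each inside one such $W$. For each $F$ choose a center $c\in F$ and an adapted box $U^0$ with $F\subseteq U^0\subseteq W$. Different sets $F$ have disjoint projections, so their boxes can be given disjoint sides. This secures (b). As $c$ and $p$ lie in one tame set, the first two properties give:

\medskip
\noindent{\bf (A)} {\it If $s_i=c_i$, $j\ne i$ and $s_j\in U_j^0$, then replacing $s_j$ by $c_j$ changes $u(s)$ by at most $3\eps$.}
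\medskip

Suppose $U^k\supseteq F$ has been chosen. For each $i$, the compact set
\[
\{s:s_i\in\pi_iF\text{ and }s_j\notin U_j^k\text{ for some }j\ne i\}
\]
misses $K$, because $\pi_i$ is injective on $K$. Choose an adapted box $U^{k+1}$ with $F\subseteq U^{k+1}\subseteq U^k$ whose sides are close enough to the sets $\pi_iF$. Then {\bf (U)} and the tameness of $F$ give:

\medskip
\noindent{\bf (B)} {\it If $s_i\in U_i^{k+1}$ and $s_j\notin U_j^k$ for some $j\ne i$, then replacing $s_i$ by $c_i$ changes $u(s)$ by at most $2\eps$.}
\medskip

Continue to the prescribed length. It remains to check (c). The case $x=c_i$ is trivial, and the case $y_j=c_j$ follows from {\bf (A)}. Otherwise, if $\ell(x)\ge\ell(y_j)+2$, use {\bf (B)}. If $\ell(y_j)\ge\ell(x)+2$, replace $y_j$ by $c_j$, then $x$ by $c_i$, and then $c_j$ by $y_j$. By {\bf (B)} and {\bf (A)}, the total change is at most $2\eps+3\eps+3\eps$.
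\end{proof}

\begin{proof}[Proof of Proposition 1]
Put $m_f=(\eps/2)^f$ and apply Lemma 2 with $L_f>3n/m_f$.

\medskip
\noindent{\it Step 1: a finite game.} Let $S_i'$ be the compact set of actions of player $i$ that lie in no core. By Lemma 2(a), $S_i'\times S_{-i}$ misses $K$. By {\bf (U)}, there is a finite subset of $S_i'$ such that each $x\in S_i'$ has a representative $x'$ in it with $|u(x,\cdot)-u(x',\cdot)|\le\eps$. Let $X_i$ consist of this finite set and the centers $c_i^f$. Cores are pairwise disjoint by Lemma 2(b), so $c_i^f$ is the only member of $X_i$ in the core of $f$. In particular, no member of $X_i$ has $f$-level $L_f$ or $L_f+1$.

For $x\in X_i$, let $f_1<\dots<f_h$ be the funnels whose walls contain $x$; possibly $h=0$. The {\it chain} of $x$ is
\[
x^{(1)}=c_i^{f_1},\ \dots,\ x^{(h)}=c_i^{f_h},\ x^{(h+1)}=x.
\]
By Lemma 2(b), $x^{(k)}$ lies in the walls of exactly $f_1,\dots,f_{k-1}$, and at the same levels as $x$. Its chain is therefore an initial segment of the chain of $x$. Define
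\[
N(x)=\{y\in X_{-i}:|\ell_{f_k}(y_j)-\ell_{f_k}(x)|\le1\text{ for all }j\ne i\text{ and }k\le h\}.
\]
Then $X_{-i}=N(x^{(1)})\supseteq N(x^{(2)})\supseteq\dots\supseteq N(x)$.

Attach to each action $x$ a number $t(x)\in(0,\eps)$, to be chosen in Step 2. Define payoffs on $\prod_iX_i$ by
\[
A_i(x,y)=\begin{cases}
u_i(x,y)+t(x)&\text{if }y\in N(x),\\
u_i(x^{(k)},y)+t(x^{(k)})-\eps&\text{if }y\in N(x^{(k)})\setminus N(x^{(k+1)}).
\end{cases}
\]
These lie in $[-\eps,1+\eps]$, and Lemma 2(c) gives
\begin{equation}\label{close}
|A_i-u_i|\le9\eps.
\end{equation}
For $x\in X_i$ in the wall of $f=f_k$, put
\[
a_f(x,y)=A_i(x,y)-A_i(c_i^f,y)+\eps\,\mathbf 1[y\in N(c_i^f)].
\]
The definition of $A_i$ shows that
\begin{equation}\label{band}
a_f(x,y)\le2,\qquad\text{and}\qquad a_f(x,y)=0\ \text{ if }y\notin N(x^{(k+1)}).
\end{equation}
In particular, $a_f(x,y)=0$ unless every $y_j$ has $f$-level within 1 of $\ell_f(x)$.

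\medskip
\noindent{\it Step 2: the choice of $t$.} Consider a funnel $f$ and non-empty sets $Z_i\subseteq X_i$ in its wall such that $N(x)\cap Z_{-i}\ne\emptyset$ for all $i$ and all $x\in Z_i$. Let $Z=\bigcup_iZ_i$, and consider the following system in the unknown $z\in(0,\infty)^Z$:
\begin{equation}\label{system}
\Psi_x(z,t):=\sum_{y\in Z_{-i}}a_f(x,y)\prod_{j\ne i}z(y_j)=1\qquad(x\in Z_i,\ 1\le i\le n).
\end{equation}
Apart from $t(x)$, the function $\Psi_x$ involves $t(x')$ only for earlier members $x'$ of the chain of $x$. These lie in fewer walls than $x$. Also
\[
\frac{\partial\Psi_x}{\partial t(x)}=\sum_{y\in N(x)\cap Z_{-i}}\ \prod_{j\ne i}z(y_j)>0.
\]
Order $Z$ by the number of walls containing an action. The Jacobian of $\Psi$ with respect to $(t(x))_{x\in Z}$ is then triangular and non-singular, so $\Psi$ is a submersion. There are as many equations as unknowns. By the transversality theorem, for almost every $t$ the solutions of (\ref{system}) are isolated, and hence countable. There are finitely many such systems. Fix $t$ so that all of them have countable solution sets.

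\medskip
\noindent{\it Step 3: every wall has an empty level.} If there are no funnels, take any equilibrium of the finite game $A$ and go to Step 5. Otherwise, for $\lambda\in[0,3]$, let $\Gamma_\lambda$ be the game $A$ with a bonus $\lambda$ paid to each player $i$ who plays $c_i^1$. These actions lie in no wall.

Let $\mu$ be an equilibrium of $\Gamma_\lambda$, with payoffs $V_i$, and put
\[
e_i^f=V_i-A_i(c_i^f,\mu_{-i})+\eps\,\mu_{-i}(N(c_i^f))\ \ge\ \eps\,\mu_{-i}(N(c_i^f)).
\]
If $x\in\supp\mu_i$ lies in the wall of $f$, then $A_i(x,\mu_{-i})=V_i$, so that
\begin{equation}\label{indiff}
a_f(x,\mu_{-i})=e_i^f.
\end{equation}
Apply this and (\ref{band}) along the chain of $x$:
\[
\eps\,\mu_{-i}(N(x^{(k)}))\le e_i^{f_k}\le2\,\mu_{-i}(N(x^{(k+1)}))\qquad(1\le k\le h).
\]
Since $\mu_{-i}(N(x^{(1)}))=1$, induction shows that $\mu_{-i}(N(x^{(k+1)}))$ and $e_i^{f_k}$ are both at least $(\eps/2)^k\ge m_{f_k}$. Consequently, for every $x\in\supp\mu_i$ in the wall of $f$:
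\begin{itemize}
\item $e_i^f\ge m_f$ and $\mu_{-i}(N(x))>0$;
\item each other player puts probability at least $m_f$ on the three $f$-levels within 1 of $\ell_f(x)$.
\end{itemize}
Each level belongs to at most three such triples, so player $i$ uses at most $3/m_f$ levels of the wall of $f$. As $L_f>3n/m_f$, some level of this wall is used by nobody.

\medskip
\noindent{\it Step 4: an equilibrium that avoids all edges.} Fix a funnel $f$ and an action $x^*\in X_{i^*}$ in its edge. On the set $E$ of pairs $(\lambda,\mu)$ with $\mu$ an equilibrium of $\Gamma_\lambda$, define the continuous functions
\[
\hat e_i=\max\{e_i^f,m_f\},\qquad
\rho_i=\frac{(\hat e_1\cdots\hat e_n)^{1/(n-1)}}{\hat e_i},\qquad
\varphi=\frac{\mu_{i^*}(x^*)}{\rho_{i^*}}.
\]
Note that $\prod_{j\ne i}\rho_j=\hat e_i$. I claim that $\varphi$ takes only countably many values.

Suppose $\varphi>0$. Let $k$ be an unused level of the wall, so that $k<L_f-1$, and put
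\[
Z_i=\{x\in\supp\mu_i:k<\ell_f(x)<L_f\}.
\]
No used action has level $k$ or $L_f$. Hence any used action whose level is within 1 of that of a member of $Z=\bigcup_iZ_i$ is itself in $Z$. Since $x^*\in Z$, Step 3 now shows that all the $Z_i$ are non-empty, that $N(x)\cap Z_{-i}\ne\emptyset$ for $x\in Z_i$, and that $\hat e_i=e_i^f$. By (\ref{band}) and (\ref{indiff}), the numbers $z(x)=\mu_i(x)/\rho_i$, $x\in Z_i$, solve (\ref{system}). As $\varphi=z(x^*)$, the claim follows from Step 2.

The equilibria of $\Gamma_\lambda$ are the fixed points of Nash's (1951) map, which is continuous in $(\lambda,\mu)$. By Browder's theorem, a connected subset of $E$ meets both $\lambda=0$ and $\lambda=3$. On this subset, every function $\varphi$ as above is continuous and countably valued, and so is constant. In $\Gamma_3$ the actions $c_i^1$ are strictly dominant, so the constant is 0. Thus $\Gamma_0=A$ has an equilibrium $\mu$ that uses no edge action of any funnel.

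\medskip
\noindent{\it Step 5: return to the original game.} For each $x\in S_i$ there is $x'\in X_i$ with $u_i(x,\mu_{-i})\le u_i(x',\mu_{-i})+8\eps$. For $x\in S_i'$ take its representative, and for a center take $x$ itself. Otherwise $\ell_f(x)=L_f$ for some $f$. Every used action has $f$-level at most $L_f-2$ or equal to $L_f+2$, so Lemma 2(c) applies with $x'=c_i^f$. Together with (\ref{close}), this shows that $\mu$ is a well-supported $26\eps$-equilibrium of the original game. Since $\eps$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem 2]
(a) If $D$ is empty, Glicksberg's theorem applies. For $\xi,\eta\ge0$ put
\begin{equation}\label{kernel}
k(\xi,\eta)=\frac{2\xi\eta}{\xi^2+\eta^2},\qquad k(0,0)=0.
\end{equation}
If $(a,b)\in D$, let $v(x,y)=k(d(x,a),d(y,b))$. This function is bounded and separately continuous. Since both distances take all small values, it is discontinuous exactly at $(a,b)$. Theorem 1 gives a game in $\G(D)$ without equilibrium.

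(b) Assume (iii), and let $\mu$ be a well-supported $\eps$-equilibrium given by Proposition 1. The function $U_i=u_i(\cdot,\mu_{-i})$ is continuous. Add $\min\{\eps,\max U_i-U_i(s_i)\}$ to the payoff of each player $i$. The new game lies in $\G(D)$, is within $\eps$ of the old one, and has $\mu$ as an equilibrium. This proves (ii). An equilibrium of a game within $\eps/2$ of a given game is an $\eps$-equilibrium of the latter, so (ii) implies (i). Finally, (i) implies (iii) by Proposition 2(a), which is proved below, after interchanging the players if necessary.
\end{proof}

\subsection{A Technical Example: A Drifting Stag Hunt}

Player 1 chooses a direction $\sigma\in\{-1,1\}$ and a position $s\in[0,\infty]$. Player 2 either hunts at a position $r\in[0,\infty]$ or takes an outside option $o$. Put $w=10^{-6}$ and $\kappa=0.02$, and define
\[
\begin{aligned}
g_1((\sigma,s),r)&=\sech(s-r)+we^{-s}+\sigma,&\qquad g_1((\sigma,s),o)&=we^{-s}-\sigma,\\
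g_2((\sigma,s),r)&=\sech(r-s-\sigma\kappa),&g_2((\sigma,s),o)&=0.999.
\end{aligned}
\]
The $\sech$ terms are taken to be 0 if either position is infinite. The payoffs are bounded by 3 and separately continuous.

If player 2 hunts often, the players coordinate, and their common position is pushed outward forever. If she hunts rarely, it is pushed inward to the origin, where she would rather hunt.\footnote{Removing a fixed point by leading it along an endless path is a familiar idea; compare the path construction of Hirsch--Papadimitriou--Vavasis (1989).}

\begin{lemma}
This game has no $10^{-25}$-equilibrium.
\end{lemma}

\begin{proof}
In an $\eps$-equilibrium, the actions that are more than $\sqrt\eps$ from optimal have probability at most $\sqrt\eps$. Conditioning on the remaining actions, which form closed sets, gives a well-supported $13\sqrt\eps$-equilibrium. So it suffices to rule out a well-supported $\delta$-equilibrium $(\mu,\nu)$ with $\delta=10^{-11}$. Call an action {\it used} if it lies in the support.

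Let $q$ be the probability that player 2 hunts, and put
\[
M(s)=\int_{r\ne o}\sech(s-r)\,d\nu,\quad H(s)=M(s)+we^{-s},\quad G(r)=\int\sech(r-s-\sigma\kappa)\,d\mu.
\]
Player 1 gets $H(s)+\sigma(2q-1)$ from $(\sigma,s)$, and player 2 gets $G(r)$ from $r$. Used positions satisfy $H(s)\ge w-\delta$ and $G(r)\ge0.999-\delta$. They therefore form compact subsets of $[0,\infty)$.

Let $\theta=0.005$. Since $(\cosh\theta-1)(w-\delta)>\delta$, we have:

\medskip
\noindent$(*)$ {\it No move away from a used position multiplies $H$, respectively $G$, by $\cosh\theta$ or more.}
\medskip

\noindent We combine this with $e^\theta\ge\cosh\theta$ and with $\sech(z-\theta)\ge\cosh\theta\,\sech z$ for $z\ge\theta$.

\medskip
\noindent{\it Case 1: $q<1/3$.} Only $\sigma=-1$ is used. Let $s_1$ and $r_1$ be the largest used positions, with $r_1=0$ if $q=0$. If $s_1\ge r_1+\theta$, the move from $s_1$ to $s_1-\theta$ violates $(*)$. Hence every used $s$ satisfies $s<r_1+\theta$, and so $s-\kappa<r_1-\theta$. If $r_1\ge\theta$, the move from $r_1$ to $r_1-\theta$ now violates $(*)$. Thus $r_1<\theta$ and $s_1<2\theta$. But then $G(0)\ge\sech\kappa>0.999+\delta$. This forces $q=1$, a contradiction.

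\medskip
\noindent{\it Case 2: $q\ge1/3$.} Let $r_0$ and $r_1$ be the smallest and largest used positions of player 2. For every $z$, one of them is at distance at least $(r_1-r_0)/2$ from $z$. Therefore
\[
1.998-2\delta\le G(r_0)+G(r_1)\le1+\sech\frac{r_1-r_0}2.
\]
As $\sech0.1<0.996$, it follows that $r_1-r_0<0.2$.

On $[-0.4,0.4]$ we have $\sech''=\sech-2\sech^3\le-0.6$. Regard $M$ as a function on $\mathbb R$. Then $M''\le-0.2$ on $[r_0-0.2,r_1+0.2]$. Moreover, $M$ increases to the left of $r_0$ and decreases to the right of $r_1$. So $M$ has a single peak $s^*\in[r_0,r_1]$, and
\[
M(s)\le M(s^*)-0.1\,\theta^2\qquad\text{whenever }|s-s^*|\ge\theta.
\]
A used $s$ satisfies $M(s)\ge M(s^*)-w-\delta$, and $w+\delta<0.1\,\theta^2$. Hence all used $s$ lie within $\theta$ of $s^*$. It follows that $G(s^*)\ge\sech(\kappa+\theta)>0.999+\delta$, so $q=1$, and only $\sigma=1$ is used. Every used $s$ then satisfies $s+\kappa>r_0+\theta$. The move from $r_0$ to $r_0+\theta$ violates $(*)$.
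\end{proof}

\begin{proof}[Proof of Proposition 2]
Take $\eps_0=10^{-26}$.

(a) Let $h$ be an increasing homeomorphism of $[0,1]$. Put $\rho=d(a,a')/3$ and $\rho'=\frac12\max_yd(y,b)$, and define
\[
\xi(x)=h\big(\min\{1,d(x,\{a,a'\})/\rho\}\big),\qquad \eta(y)=\min\{1,d(y,b)/\rho'\}.
\]
Let $\pi:S_1\to[0,1]$ be continuous, equal to 1 on the closed $\rho$-ball around $a$ and to 0 on the closed $\rho$-ball around $a'$. Let $\chi(y)=\min\{1,2-d(y,b)/\rho'\}$.

Read each action as a lottery in the stag hunt. The action $x$ chooses the position $-\log\xi(x)$, with direction 1 with probability $\pi(x)$ and direction $-1$ otherwise. The action $y$ hunts at $-\log\eta(y)$ with probability $\chi(y)$, and takes $o$ otherwise. Let $u_1,u_2$ be the resulting expected payoffs.

By connectedness, every action of the stag hunt is the degenerate lottery of some $x$ or $y$. An $\eps$-equilibrium of $u$ therefore induces one of the stag hunt, and $u$ has no $10^{-25}$-equilibrium. With $k$ as in (\ref{kernel}), the $\sech$ terms equal $k(\xi,\eta)$ and $k(e^{-\sigma\kappa}\xi,\eta)$. Hence $u$ is bounded, separately continuous, and continuous except where $\xi=\eta=0$, that is, except at $(a,b)$ and $(a',b)$. Near these two points,
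\begin{equation}\label{local}
u_1=k(\xi,\eta)+w\xi+\sigma,\qquad u_2=k(e^{-\sigma\kappa}\xi,\eta),
\end{equation}
with $\sigma=1$ at the first and $\sigma=-1$ at the second.

(b) Take $h(t)=t\sqrt{\omega(t)}$. Let an $\omega$-smooth arc pass through one of the two points at parameter $t_0$, and put $\tau=|t-t_0|$. If its tangent there is not horizontal, then $\eta$ is at least a positive multiple of $\tau$, while $\xi=o(\tau)$. If the tangent is horizontal, then $\eta=O(\tau\omega(\tau))$, while by concavity $\xi$ is at least a positive multiple of $\tau\sqrt{\omega(\tau)}$. In either case, one of $\xi/\eta$ and $\eta/\xi$ tends to 0. The $k$ terms in (\ref{local}) then tend to 0, which is their value at the point.

(c) Take $a=b=0$, $a'=1$ and $h(t)=t^2$. Then $\eta=2y$ near $y=0$, $\xi=9x^2$ near $x=0$, and $\xi=9(1-x)^2$ near $x=1$. Put
\[
Q_1(x)=\tfrac3{\sqrt2}\,x(1-x),\qquad Q_2(x)=Q_1(x)\big((1-x)e^{-\kappa/2}+xe^{\kappa/2}\big).
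\]
We have $\gamma(y,Q_i(x))=k(Q_i(x)^2,y)$. The function $k$ is homogeneous of degree zero, and $|k(\xi,y)-k(\xi',y)|\le|\log(\xi/\xi')|$ for $\xi,\xi'>0$. So (\ref{local}) shows that $u_i-\gamma(y,Q_i(x))$ is continuous on the whole square. By Weierstrass's theorem, it is within $\eps_0$ of a polynomial $P_i$. An $\eps_0$-equilibrium of the resulting game would be a $3\eps_0$-equilibrium of $u$, and none exists.

Finally, $\gamma(y,Q_i(x))$ is continuous away from $(0,0)$ and $(1,0)$, and vanishes on the sides of the square through these points. On any other line through either point it is at most $2Q_i(x)^2/y$, which tends to 0. The payoffs are therefore linearly continuous.
\end{proof}

\section*{References}
\begingroup\small\parindent=0pt\parskip=3pt

Bich, P., and R. Laraki (2017): ``On the existence of approximate equilibria and sharing rule solutions in discontinuous games,'' {\it Theoretical Economics}, 12, 79--108.

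Browder, F. E. (1960): ``On continuity of fixed points under deformations of continuous mappings,'' {\it Summa Brasiliensis Mathematicae}, 4, 183--191.

Dasgupta, P., and E. Maskin (1986): ``The existence of equilibrium in discontinuous economic games, I: Theory,'' {\it Review of Economic Studies}, 53, 1--26.

Ghosh, A., M. A. Khan, and M. Uyanik (2023): ``On continuity of separately convex preferences and correspondences,'' arXiv:2310.00531.

Glicksberg, I. L. (1952): ``A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points,'' {\it Proceedings of the American Mathematical Society}, 3, 170--174.

Guillemin, V., and A. Pollack (1974): {\it Differential Topology}. Prentice-Hall.

Harris, C. J., M. B. Stinchcombe, and W. R. Zame (2005): ``Nearly compact and continuous normal form games: characterizations and equilibrium existence,'' {\it Games and Economic Behavior}, 50, 208--224.

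Harsanyi, J. C. (1973): ``Oddness of the number of equilibrium points: a new proof,'' {\it International Journal of Game Theory}, 2, 235--250.

Hirsch, M. D., C. H. Papadimitriou, and S. A. Vavasis (1989): ``Exponential lower bounds for finding Brouwer fixed points,'' {\it Journal of Complexity}, 5, 379--416.

Kershner, R. (1943): ``The continuity of functions of many variables,'' {\it Transactions of the American Mathematical Society}, 53, 83--100.

Khan, M. A., A. P. Pedersen, and M. B. Stinchcombe (2026): ``All games have equilibria,'' arXiv:2607.15452.

Lemke, C. E., and J. T. Howson (1964): ``Equilibrium points of bimatrix games,'' {\it Journal of the Society for Industrial and Applied Mathematics}, 12, 413--423.

Namioka, I. (1974): ``Separate continuity and joint continuity,'' {\it Pacific Journal of Mathematics}, 51, 515--531.

Nash, J. (1951): ``Non-cooperative games,'' {\it Annals of Mathematics}, 54, 286--295.

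Reny, P. J. (1999): ``On the existence of pure and mixed strategy Nash equilibria in discontinuous games,'' {\it Econometrica}, 67, 1029--1056.

Rosenthal, A. (1955): ``On the continuity of functions of several variables,'' {\it Mathematische Zeitschrift}, 63, 31--38.

Sion, M. (1958): ``On general minimax theorems,'' {\it Pacific Journal of Mathematics}, 8, 171--176.

Sion, M., and P. Wolfe (1957): ``On a game without a value,'' in {\it Contributions to the Theory of Games III}, 299--306. Princeton University Press.

Tijs, S. H. (1981): ``Nash equilibria for noncooperative $n$-person games in normal form,'' {\it SIAM Review}, 23, 225--237.

Uyanik, M., and M. A. Khan (2022): ``The continuity postulate in economic theory: a deconstruction and an integration,'' arXiv:2108.11736.

Vieille, N. (1996): ``On equilibria on the square,'' {\it International Journal of Game Theory}, 25, 199--205.

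\endgroup
\end{document}
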